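\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\ee}{{\mathcal E}}
\newcommand{\kk}{{\mathcal K}}
\DeclareMathOperator{\E}{\mathrm E}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}{Problem}

\title{The covering number of intersecting families\\ of almost maximum size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n,k,\tau)$ be the maximum size of an intersecting family of $k$-subsets of an $n$-set that has covering number $\tau$. Frankl and Kupavskii asked for the point at which $M(n,k,\tau)$ drops from $(1-o(1))\binom{n-1}{k-1}$ to $o\big(\binom{n-1}{k-1}\big)$. We prove that this happens at $k-\tau=\Theta\big(\frac nk\log\frac nk\big)$ whenever $k(\log k)^{\epsilon}\le n\le k^2/(2\log k)$, and that the implied constant is $1+o(1)$ if in addition $n=k^{2-o(1)}$. In their test case $n=\lfloor k^{3/2}\rfloor$ we obtain
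$$M(n,k,\tau)\begin{cases}
=(1-o(1))\binom{n-1}{k-1}, & \text{if } \tau\le k-(1+\epsilon)k^{1/2}\log k,\\[2pt]
\le e^{-k^{\epsilon}/3}\binom nk, & \text{if } \tau\ge k-(\frac12-\epsilon)k^{1/2}\log k.
\end{cases}$$
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$ and $[2,n]=[n]\setminus\{1\}$, and $\binom Vk$ denotes the family of $k$-element subsets of $V$. Logarithms are natural, and asymptotic notation refers to $k\to\infty$. We say that one set \emph{misses} another if they are disjoint. A family is \emph{intersecting} if none of its members misses another. Our starting point is the following classical theorem.

\begin{thm}[Erd\H os, Ko and Rado \cite{EKR}]
If $n\ge 2k$ and $\ff\subset\binom{[n]}k$ is intersecting, then $|\ff|\le\binom{n-1}{k-1}$.
\end{thm}

Equality holds for the \emph{full star}, which consists of all $k$-sets through a fixed element. It is natural to ask how different from a star a family of nearly this size can be. A \emph{cover} of $\ff$ is a set that meets every member of $\ff$, and the \emph{covering number} $\tau(\ff)$ is the least size of a cover. Stars have covering number $1$, and no intersecting family of $k$-sets has covering number above $k$. Let $M(n,k,\tau)$ be the maximum size of an intersecting family $\ff\subset\binom{[n]}k$ with $\tau(\ff)=\tau$.

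Hilton and Milner \cite{HM} found $M(n,k,2)$. The case $\tau=3$ was treated by Frankl for large $n$, and then by Kupavskii \cite{K3} and by Frankl and Wang \cite{FW3,FW3b}. At the opposite extreme, Erd\H os and Lov\'asz \cite{EL} showed that $M(n,k,k)\le k^k$ for all $n$. It is now known that $\max_n M(n,k,k)=k^k\exp(-k^{1/2+o(1)})$. Here the upper bound is due to Zakharov \cite{Z}, and the lower bound to Frankl, Wang, Yang and Zhang \cite{FWYZ}, whose construction uses about $k^2$ elements.

Frankl and Kupavskii \cite{FK} discovered that for $n$ well below $k^2$ a family can be almost as large as a full star and still have covering number $(1-o(1))k$. Throughout the paper we put
$$r=n/k\qquad\text{and}\qquad d=k-\tau.$$

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmfk}
\leavevmode
\begin{itemize}
\item[(i)] If $n<k^2$, $r\to\infty$ and $d=cr-1$ with a fixed $c<1$, then $M(n,k,\tau)\le e^{-(1-c+c\log c+o(1))r}\binom nk$.
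\item[(ii)] If $n\sim k^{2-\epsilon}$ with a fixed $0<\epsilon<1$, then $M(n,k,\tau)=(1-o(1))\binom{n-1}{k-1}$ for $d\ge k^{1-\epsilon/2+o(1)}$.
\end{itemize}
\end{thm}

This places the transition between $d\approx n/k$ and $d\approx\sqrt n$. They asked where it lies, and in particular \cite[Problem~1]{FK} for its exponent $\gamma$ when $n=k^{3/2}$ and $d=k^\gamma$. Theorem~\ref{thmfk} gives $\frac12\le\gamma\le\frac34$, and we are not aware of a later improvement.

We shall also use the following bound on the so-called diversity.

\begin{thm}[Frankl and Wang \cite{FW}]\label{thmdiv}
If $n>36k$, $k\ge2$ and $\ff\subset\binom{[n]}k$ is intersecting, then some element belongs to all but at most $\binom{n-3}{k-2}$ members of $\ff$.
\end{thm}

\subsection{Results}
We improve both halves of Theorem~\ref{thmfk}, and the new bounds match up to a constant factor in $d$ for almost all $n$. For $0\le i\le k$ let
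$$q_i=\frac{\binom{n-k-i}{k-i}}{\binom{n-i}{k-i}}=\frac{\binom{n-k}{k}}{\binom{n-i}{k}}=\prod_{j=i}^{k-1}\Big(1-\frac k{n-j}\Big).$$
For $n>2k$ the product formula gives
\begin{equation}\label{eqq}
e^{-(k-i)/(r-2)}\le q_i\le e^{-(k-i)/r}.
\end{equation}
We begin with the upper bound.

\begin{thm}\label{thmub}
Let $n\ge 2k$ and $1\le i<\tau\le k$. Every intersecting family $\ff\subset\binom{[n]}k$ with $\tau(\ff)\ge\tau$ satisfies
$$|\ff|\le(1-q_i)^{\tau-i}\binom nk.$$
If $n>36k$, then also $|\ff|\le\big((1-q_i)^{\tau-i}+\frac1r\big)\binom{n-1}{k-1}$.
\end{thm}

\begin{cor}\label{corub}
Suppose that $r\to\infty$, $\tau>r$ and $d\le r\log r$. Then
$$M(n,k,\tau)\le\exp\Big(-\big(\tfrac1e+o(1)\big)\,re^{-d/r}\Big)\binom nk.$$
If moreover $\log r-d/r\to\infty$, then $M(n,k,\tau)=o\big(\binom{n-1}{k-1}\big)$.
\end{cor}

In particular, a bound of the form $e^{-\Omega(r)}\binom nk$ holds for $d=cr$ with any fixed $c$, and not just for $c<1$.

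We give two lower bounds. The first one comes from a short probabilistic argument and needs no restriction on the parameters.

\begin{thm}\label{thmlb1}
For $n>2k\ge4$ and $1\le\tau\le k$,
$$\frac{M(n,k,\tau)}{\binom{n-1}{k-1}}\ge 1-30\,q_\tau\log\binom n\tau\ge 1-30\,k\log(er)\,e^{-d/r}.$$
\end{thm}

The factor $k$ here comes from a union bound over all potential covers. It puts the transition at no more than about $r\log k$, whereas Corollary~\ref{corub} puts it at no less than about $r\log r$. Our second lower bound shows that, apart from a term $\log\log k$, the latter is the right order.

\begin{thm}\label{thmlb2}
For every $\epsilon>0$ there is $k_0$ such that, for $k\ge k_0$, $n\ge(2+\epsilon)k$ and $1\le\tau\le k$,
$$\frac{M(n,k,\tau)}{\binom{n-1}{k-1}}\ge 1-(r\log k)^{9}\,e^{-d/(36r)}.$$
\end{thm}

We have not tried to optimize the constants. To summarize, let $D(n,k)$ be the least $d$ for which $M(n,k,k-d)\ge\frac12\binom{n-1}{k-1}$. The next statement stays true if $\frac12$ is replaced by any other constant in $(0,1)$.

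\begin{cor}\label{cormain}
Fix $\epsilon>0$.
\begin{itemize}
\item[(i)] If $r\to\infty$ and $n\le(1-\epsilon)k^2/\log k$, then
$$(1-o(1))\,r\log r\le D(n,k)\le\min\big\{(1+o(1))\,r\log k,\ 325\,r\log(r\log k)\big\}.$$
In this range we therefore have $D(n,k)=\Theta\big(\frac nk\log\frac nk\big)$ if $n\ge k(\log k)^\epsilon$, and $D(n,k)\sim\frac nk\log\frac nk$ if $n=k^{2-o(1)}$.
\item[(ii)] If $(2+\epsilon)k\le n=O(k)$, then $D(n,k)=O(\log\log k)$.
\item[(iii)] If $n\sim k^2/(c\log k)$, then $k-D(n,k)$ equals $(1-\frac1c+o(1))k$ for fixed $c>1$, and $k^{c+o(1)}$ for fixed $0<c<1$.
\end{itemize}
\end{cor}

For $n=\lfloor k^{3/2}\rfloor$ we get $\frac12-o(1)\le D(n,k)/(k^{1/2}\log k)\le1+o(1)$. Thus the answer to the problem of Frankl and Kupavskii is $\gamma=\frac12$. Part (iii) may be compared with \cite{FK}, where covering number $k/4$ is reached for $c>28$.

Two things remain open. We do not know the leading constant when $n=k^{\alpha}$ with $1<\alpha<2$. We also do not know whether the term $\log\log k$, which matters only for $r=(\log k)^{o(1)}$, is needed.

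\begin{prb}
Does $D(n,k)/(k^{1/2}\log k)$ tend to $\frac12$ for $n=\lfloor k^{3/2}\rfloor$? Is $D(rk,k)$ bounded for every fixed integer $r\ge3$?
\end{prb}

Several ideas in the proofs have earlier sources. The proof of Theorem~\ref{thmub} refines the branching argument of \cite{EL,FK}. Random families have long been used to obtain large covering numbers, see \cite{EL,A}. In Theorem~\ref{thmlb2} the intersection property comes from a weighted form of the example of Erd\H os and Lov\'asz \cite{EL}, with thresholds on the parts as in \cite{FK}. The idea of handling most sets by a sparse random family, and writing out the exceptional ones in full on a part of the ground set, goes back to the covering codes of Krivelevich, Sudakov and Vu \cite{KSV} and the Tur\'an systems of Pikhurko \cite{P}.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thmub}]
Put $j=k-i$ and $u=\tau-i$. We show that every $i$-set $X$ is contained in at most $(1-q_i)^u\binom{n-i}{j}$ members of $\ff$.

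Given a $j$-set $Y\subset[n]\setminus X$, we inspect the elements of $[n]\setminus X$ one at a time, writing $1$ for an element of $Y$ and $0$ for any other element. There are $u$ rounds. At the start of a round, let $X'$ consist of $X$ and the elements of $Y$ found so far. As $|X'|<\tau$, some member of $\ff$ misses $X'$. Take the lexicographically first such member $A$, and inspect its uninspected elements in increasing order until an element of $Y$ appears. If none appears, we abandon the rounds. Finally, we inspect all remaining elements in increasing order.

The element inspected at each step is determined by the previous answers. Hence different sets $Y$ give different words. A word of length $n-i$ with $j$ ones is described by the lengths $g_1,\ldots,g_{j+1}\ge0$ of its runs of zeros, and these have sum $n-k$. If $X\cup Y\in\ff$, then $Y$ meets each set $A$ used above, necessarily in an uninspected element. So all $u$ rounds are completed, and $g_1,\ldots,g_u<k$.

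Let $P_h(s)$ be the probability that $g_1,\ldots,g_h<k$, where $(g_1,\ldots,g_{j+1})$ is uniform among the $\binom{s+j}j$ sequences of non-negative integers with sum $s$. It remains to show that $P_u(n-k)\le(1-q_i)^u$. If we add $1$ to one coordinate, choosing $g_m$ with probability $(g_m+1)/(s+j+1)$, then we obtain a uniform sequence with sum $s+1$. Therefore $P_h(s)$ is non-increasing in $s$. Subtracting $k$ from $g_{h+1}$ shows that, for $h<u$,
$$P_h(n-k)-P_{h+1}(n-k)=\frac{\binom{n-2k+j}{j}}{\binom{n-k+j}{j}}\,P_h(n-2k)\ge q_i\,P_h(n-k).$$
The required inequality follows by induction on $h$.

Averaging over all $i$-sets $X$ gives the first bound of the theorem. Averaging over those that contain a given element shows that each element lies in at most $(1-q_i)^u\binom{n-1}{k-1}$ members of $\ff$. The second bound now follows from Theorem~\ref{thmdiv}, since $\binom{n-3}{k-2}\le\frac1r\binom{n-1}{k-1}$.
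\end{proof}

The number of words with $g_1,\ldots,g_u<k$ is also at most $k^u\binom{n-\tau}{k-\tau}$. This recovers the bound of \cite{FK} behind Theorem~\ref{thmfk}(i), which has a better constant in the exponent when $d/r$ is small.

\begin{proof}[Proof of Corollary~\ref{corub}]
Apply Theorem~\ref{thmub} with $i=\tau-\lfloor r\rfloor\ge1$. By \eqref{eqq} and $d\le r\log r$, we have $q_i\ge e^{-(d+r)/(r-2)}=e^{-d/r-1-o(1)}$. Both statements follow from $(1-q_i)^{\tau-i}\le e^{-\lfloor r\rfloor q_i}$.
\end{proof}

Both lower bounds use the following standard way of completing a family.

\begin{lem}\label{lemstar}
Let $\G\subset\binom{[2,n]}k$ be intersecting, and let $\tau(\G)\ge\tau\ge1$. Then $M(n,k,\tau)$ is at least the number of covers of $\G$ in $\binom{[2,n]}{k-1}$.
\end{lem}

\begin{proof}
Let $\mathcal S$ consist of the sets $\{1\}\cup Y$, where $Y$ is such a cover. We may assume that $\mathcal S\ne\emptyset$. The family $\mathcal S\cup\G$ is intersecting and has covering number at least $\tau$. Delete the members of $\G$ one by one. Each deletion lowers the covering number by at most $1$, and its final value is $1$. So at some point it equals $\tau$.
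\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlb1}]
Put $q=q_\tau$ and $L=\log\binom n\tau>1$. The second inequality of the theorem follows from \eqref{eqq} and $\binom n\tau\le\binom nk\le(er)^k$. For the first one we may assume that $30Lq<1$.

A uniformly random $k$-subset of $[2,n]$ misses a given $(\tau-1)$-subset with probability $\pi=\binom{n-\tau}k/\binom{n-1}k$, and it misses a given $(k-1)$-subset with probability $\pi q$. Put $m=\lfloor6L/\pi\rfloor$, so that $5L\le m\pi\le6L$. Choose $A_1,\ldots,A_m\in\binom{[2,n]}k$ uniformly and independently. Call $A_j$ \emph{retained} if it meets each of $A_1,\ldots,A_{j-1}$, and let $\G$ be the family of retained sets. Then $\G$ is intersecting. The proportion of sets in $\binom{[2,n]}{k-1}$ that are not covers of $\G$ is at most $m\pi q\le6Lq$. By Lemma~\ref{lemstar}, it suffices to show that $\tau(\G)\ge\tau$ with positive probability.

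Fix $X\in\binom{[2,n]}{\tau-1}$. For $A\in\binom{[2,n]}k$, let $w(A)$ be the probability that a uniformly random $k$-subset of $[2,n]\setminus X$ misses $A$. We have
$$0\le w(A)\le\frac{\binom{n-1-k}k}{\binom{n-\tau}k}\le q\qquad\text{and}\qquad\E w(A_j)=\frac{\binom{n-1-k}k}{\binom{n-1}k}\le\pi q.$$
By convexity, $\E e^{w(A_j)/q}\le1+(e-1)\pi$. Writing $S_j=w(A_1)+\ldots+w(A_j)$, we get
$$\Pr[S_m>\tfrac12]\le e^{-1/(2q)+(e-1)m\pi}\le e^{-15L+11L}=e^{-4L}.$$

Now condition on any $A_1,\ldots,A_{j-1}$ with $S_{j-1}\le\frac12$. The probability that $A_j$ misses $X$ and is retained is at least $\pi(1-S_{j-1})\ge\pi/2$. Hence the probability that $S_m\le\frac12$ and $X$ is a cover of $\G$ is at most $(1-\pi/2)^m\le e^{-5L/2}$. There are at most $e^L$ sets $X$, and $e^L(e^{-4L}+e^{-5L/2})<1$.
\end{proof}

In Theorem~\ref{thmlb2} we obtain the large covering number and the intersection property separately. The next lemma provides the former. Its family $\hh$ need not be uniform or intersecting.

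\begin{lem}\label{lemmain}
There is an absolute constant $C$ such that the following holds for every $c>0$ and all $k$ that are large enough in terms of $c$. Let $2\le r\le k^{1/3}$ and $[2,n]=W_1\sqcup\ldots\sqcup W_b$, where $b\le2r$ and $|W_j|\ge ck$ for all $j$. Let $t,d\ge0$ be integers with $t+d=k-1$. Then there is a family $\hh$ of subsets of $[2,n]$ such that
\begin{itemize}
\item[(a)] $|H\cap W_j|\le|W_j|/(3r)$ for all $H\in\hh$ and $j\in[b]$;
\item[(b)] every $t$-subset of $[2,n]$ misses a member of $\hh$;
\item[(c)] the proportion of $(k-1)$-subsets of $[2,n]$ that miss a member of $\hh$ is at most $Cr^8(\log k)^4e^{-d/(36r)}$.
\end{itemize}
\end{lem}

We first deduce the theorem. Below we use Chernoff's bounds for binomial and hypergeometric variables $\eta$ \cite[Theorems~2.1 and~2.10]{JLR} in the following form: $\Pr[\eta\le\E\eta-x]\le e^{-x^2/(2\E\eta)}$ for $x\ge0$, and, in the binomial case, $\Pr[\eta\ge2\mu]\le e^{-\mu/3}$ for $\mu\ge\E\eta$.

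\begin{proof}[Proof of Theorem~\ref{thmlb2}]
If $r>k^{1/3}$, then $30k\log(er)\le r^9$. If $r\le k^{1/3}$ and $d>4r\log k$, then $30k\log(er)\le k^2\le e^{d/(2r)}$. In both cases Theorem~\ref{thmlb1} suffices, so we assume that $r\le k^{1/3}$ and $d\le4r\log k$.

\begin{cla}\label{claparts}
There are integers $0=L_0<L_1<\ldots<L_b=k$ with $b\le2r$, and a partition $[2,n]=W_1\sqcup\ldots\sqcup W_b$, such that the numbers $\ell_j=L_j-L_{j-1}$ satisfy
$$|W_j|=L_j+\ell_j-1\ge ck,\qquad\ell_j\ge\frac{|W_j|}{3r}\quad(j\ge1),\qquad\ell_j\le(1-c)\frac{|W_j|}r\quad(j\ge2),$$
where $c=c(\epsilon)>0$.
\end{cla}

\begin{proof}
Put $\sigma=r-2\ge\epsilon$ and $b=\lceil2\sigma\rceil+1\le2r$. Define $\rho>0$ by $\sum_{i=1}^{b-1}(1+\rho)^{-i}=\sigma$, and let $w=(1+\rho)^{1-b}$ be the smallest term of this sum. Then $\rho\sigma=1-w$ and
$$e^{-2-1/\epsilon}\le e^{-(b-1)/\sigma}\le w\le\frac\sigma{b-1}\le\frac12.$$
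Put $L_j^*=k(1+\rho)^{j-b}$, so that $L_1^*=wk$ and $\sum_{j=1}^{b-1}L_j^*=n-2k$. For $1\le j<b$, obtain $L_j$ by rounding $L_j^*+1$ up or down, in such a way that $\sum_{j=1}^{b-1}L_j=n-2k+b-1$. Then $\sum_{j=1}^b(L_j+\ell_j-1)=n-1$, as the partition requires.

For $j\ge2$ we have $L_j^*-L_{j-1}^*=\rho L_{j-1}^*\ge wk/(2r)\to\infty$. So the $L_j$ increase, $|W_j|\ge L_1\ge wk$ for all $j$, and
$$\frac{|W_j|}{\ell_j}=(1+o(1))\Big(2+\frac1\rho\Big)\quad(j\ge2),\qquad\text{where}\quad r+\sigma w\le2+\frac1\rho\le2r.$$
Since $\sigma w/r$ is bounded below in terms of $\epsilon$, this proves the claim for $j\ge2$. For $j=1$ we have $|W_1|=2\ell_1-1$.
\end{proof}

For $i\in[b]$, let $\ee_i$ be the family of subsets of $W_i\cup\ldots\cup W_b$ that have exactly $L_i$ elements in $W_i$ and exactly $\ell_j$ elements in $W_j$ for each $j>i$. These are $k$-sets. If $A\in\ee_i$ and $A'\in\ee_j$ with $i\le j$, then $|A\cap W_j|+|A'\cap W_j|\ge\ell_j+L_j>|W_j|$. Hence $\ee_1\cup\ldots\cup\ee_b$ is intersecting. (The example of Erd\H os and Lov\'asz is the case in which all $\ell_j$ equal $1$.) Take $\hh$ from Lemma~\ref{lemmain} with $t=\tau-1$, and put
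$$\G=\{A\in\ee_1:\ A\supset H\text{ for some }H\in\hh\}\cup\ee_2\cup\ldots\cup\ee_b.$$

\begin{cla}
$\tau(\G)\ge\tau$.
\end{cla}

\begin{proof}
Let $X\subset[2,n]$ and $|X|=t$. As $t<k=\sum_j\ell_j$, there is a largest $i$ with $|X\cap W_i|<\ell_i$. Then $|W_i\setminus X|\ge L_i$. For $j>i$ we have $|X\cap W_j|\le t-(\ell_{j+1}+\ldots+\ell_b)<L_j$, and so $|W_j\setminus X|\ge\ell_j$. If $i\ge2$, it follows that $X$ misses a member of $\ee_i$. If $i=1$, take $H\in\hh$ that misses $X$. By (a) and Claim~\ref{claparts}, $|H\cap W_j|\le\ell_j$ for all $j$. Hence $H$ extends to a member of $\ee_1$ that misses $X$.
\end{proof}

Let $Y\in\binom{[2,n]}{k-1}$ be uniformly random. It is a cover of $\G$ provided that it meets all members of $\hh$ and $|Y\cap W_j|\ge\ell_j$ for all $j\ge2$. We have $\E|Y\cap W_j|=(1-o(1))|W_j|/r$. By Claim~\ref{claparts} and Chernoff's bound, the second condition fails with probability at most $be^{-\Omega(k/r)}\le1/k\le e^{-d/(36r)}$. So, by (c), $Y$ fails to be a cover with probability at most
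$$\big(Cr^8(\log k)^4+1\big)e^{-d/(36r)}\le(r\log k)^9e^{-d/(36r)}.$$
Lemma~\ref{lemstar} completes the proof.
\end{proof}

The plan for Lemma~\ref{lemmain} is as follows. We cut the ground set into $O(r)$ blocks and attach a short list of random scores to each subset of a block. Whether a $t$-set misses a member of our first family depends only on the scores of its parts, so the union bound runs over rounded lists of scores and not over all $t$-sets. This fails when some part has atypically low scores. Such parts are rare, and a block is small enough for a second family to describe them exactly.

\begin{proof}[Proof of Lemma~\ref{lemmain}]
Put
$$\delta=\frac1{12r},\qquad\kappa=(1-\delta)^{1/3}\le e^{-1/(36r)},\qquad B=\lceil12r\rceil\ge24,$$
$$s_0=\lceil48r\log n\rceil,\qquad Q=\lceil4B^2(s_0+4)\log n\rceil,\qquad K=(BQ)^2=O(r^8\log^4k).$$
Partition $[2,n]$ into \emph{blocks} $V_1,\ldots,V_B$, splitting each $W_j$ as evenly as possible. For $X\subset[2,n]$ write $X_i=X\cap V_i$. Call $A\subset V_i$ \emph{light} if $|A\cap W_j|\le2\delta|V_i\cap W_j|$ for all $j$. Consider a union of light sets, one from each block, together with one entire block. It has at most
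$$\frac{|W_j|}{6r}+\frac{|W_j|}{12r}+1\le\frac{|W_j|}{3r}$$
elements in $W_j$. Every member of $\hh$ will lie inside such a union, which gives (a).

A \emph{$\delta$-random} subset of a set contains each element independently with probability $\delta$. Let $\mu_i$ be the distribution of a $\delta$-random subset of $V_i$. For $S\subset V_i$, let $f_i(S)$ be the probability that this subset is light and misses $S$. Conditioned on missing $S$, it fails to be light with probability at most $be^{-\Omega(k/r^2)}\le1/B$, by Chernoff's bound. Therefore
\begin{equation}\label{eqf}
(1-1/B)(1-\delta)^{|S|}\le f_i(S)\le(1-\delta)^{|S|}.
\end{equation}
All the random choices below are mutually independent.

\medskip\noindent\emph{Scores.}
For $i\in[B]$, $a\in[Q]$ and each light $A\subset V_i$, let $T_{i,a}(A)$ be an exponential random variable of rate $\mu_i(A)$. Put $\xi_{i,a}(A)=T_{i,a}(A)^{-1/3}/\Gamma(2/3)$. For $S\subset V_i$ define
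$$\zeta_{i,a}(S)=\max\{\xi_{i,a}(A):\ A\subset V_i\setminus S\text{ is light}\},\qquad Z_i(S)=\frac1Q\sum_{a=1}^Q\zeta_{i,a}(S).$$
The maximum exists because the empty set is light. The minimum of $T_{i,a}(A)$ over the same sets $A$ is exponential of rate $f_i(S)$. An exponential variable $T$ of rate $f$ has $\E T^{-\theta}=\Gamma(1-\theta)f^\theta$ for $\theta<1$. Since $\Gamma(1/3)<2\,\Gamma(2/3)^2$, we get
$$\E\zeta_{i,a}(S)=f_i(S)^{1/3},\qquad\E\big[\zeta_{i,a}(S)^2\big]\le2\big(\E\zeta_{i,a}(S)\big)^2.$$
Together with \eqref{eqf}, this gives
\begin{equation}\label{eqmean}
(1-1/B)\kappa^{|S|}\le\E Z_i(S)\le\kappa^{|S|}.
\end{equation}

Call $S\subset V_i$ \emph{bad} if $Z_i(S)<(1-2/B)\kappa^{|S|}$. By \eqref{eqmean}, this implies $Z_i(S)<(1-1/B)\E Z_i(S)$. The variables $\eta_a=\zeta_{i,a}(S)/\E\zeta_{i,a}(S)$, $a\in[Q]$, are independent and non-negative. For $x\ge0$ they satisfy $\E e^{-x\eta_a}\le1-x+x^2\le e^{-x+x^2}$. Markov's inequality with $x=1/(2B)$ yields, for every fixed $S$,
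\begin{equation}\label{eqbad}
\Pr[S\text{ is bad}]\le e^{Q(x^2-x/B)}=e^{-Q/(4B^2)}\le n^{-s_0-4}.
\end{equation}

\medskip\noindent\emph{The first family.}
For each $\mathbf a=(a_1,\ldots,a_B)\in[Q]^B$, let $U_{\mathbf a}$ be exponential of rate $1$. Let $\hh_1$ consist of the unions $A_1\cup\ldots\cup A_B$ of light sets $A_i\subset V_i$ such that
$$U_{\mathbf a}\le K\kappa^{-t}Q^{-B}\prod_{i=1}^B\xi_{i,a_i}(A_i)\quad\text{for some }\mathbf a.$$
Thus a set $X$ misses a member of $\hh_1$ if and only if
\begin{equation}\label{eqmiss}
U_{\mathbf a}\le K\kappa^{-t}Q^{-B}\prod_{i=1}^B\zeta_{i,a_i}(X_i)\quad\text{for some }\mathbf a.
\end{equation}

\medskip\noindent\emph{The second family.}
For $i\in[B]$ and $0\le j\le t$, take $\lceil4n(1-\delta)^{-j}\rceil$ independent $\delta$-random subsets of $[2,n]\setminus V_i$. Let $\kk_{i,j}$ consist of those among them whose part in every block is light. Put
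$$\hh_2=\big\{(V_i\setminus S)\cup R:\ i\in[B],\ S\subset V_i\text{ is bad},\ |S|\le t,\ R\in\kk_{i,t-|S|}\big\},$$
and let $\hh=\hh_1\cup\hh_2$.

\begin{cla}\label{clacomplete}
With probability $1-o(1)$, every $t$-subset of $[2,n]$ misses a member of $\hh$.
\end{cla}

\begin{proof}
Let $\Lambda=\{0,\frac1B,\frac2B,\ldots,Q\}$. Call an array $(z_{i,a})\in\Lambda^{B\times Q}$ \emph{admissible} if $\frac1Q\sum_az_{i,a}\ge1-\frac3B$ for every $i$. Consider the following two events.
\begin{itemize}
\item[(I)] For every admissible array there is $\mathbf a$ with $U_{\mathbf a}\le KQ^{-B}\prod_iz_{i,a_i}$.
\item[(II)] For all $i\in[B]$ and $j\le t$, every $j$-subset of $[2,n]\setminus V_i$ misses a member of $\kk_{i,j}$.
\end{itemize}
For a fixed admissible array, the probability that there is no such $\mathbf a$ equals
$$\exp\Big(-K\prod_{i=1}^B\frac1Q\sum_{a=1}^Qz_{i,a}\Big)\le\exp\big(-K(1-3/B)^B\big)\le\exp\big(-e^{-4}(BQ)^2\big).$$
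There are at most $(BQ+1)^{BQ}$ arrays and $BQ\to\infty$, so (I) holds with probability $1-o(1)$.

Next fix $i$ and a $j$-subset of $[2,n]\setminus V_i$. By \eqref{eqf}, each of the random sets drawn for $\kk_{i,j}$ is kept and misses this subset with probability at least $(1-1/B)^{B-1}(1-\delta)^j\ge(1-\delta)^j/3$. Hence (II) fails with probability at most $B2^ne^{-4n/3}=o(1)$.

Assume (I) and (II), and let $|X|=t$. If some $X_i$ is bad, then by (II) there is $R\in\kk_{i,t-|X_i|}$ that misses $X\setminus V_i$. Then $X$ misses $(V_i\setminus X_i)\cup R\in\hh_2$.

If no $X_i$ is bad, let $z_{i,a}$ be the largest element of $\Lambda$ not exceeding $\kappa^{-|X_i|}\zeta_{i,a}(X_i)$. A row that contains the entry $Q$ has average at least $1$. Any other row has average at least $\kappa^{-|X_i|}Z_i(X_i)-\frac1B\ge1-\frac3B$. So the array is admissible. Since $\sum_i|X_i|=t$, event (I) gives \eqref{eqmiss}, and $X$ misses a member of $\hh_1$.
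\end{proof}

\begin{cla}\label{clasound}
A fixed set $Y\in\binom{[2,n]}{t+d}$ misses a member of $\hh$ with probability at most $(K+1)\kappa^d$.
\end{cla}

\begin{proof}
We have $\Pr[U_{\mathbf a}\le x]\le x$ for $x\ge0$. By \eqref{eqmiss}, independence and \eqref{eqmean}, the probability that $Y$ misses a member of $\hh_1$ is at most
$$K\kappa^{-t}\prod_{i=1}^B\E Z_i(Y_i)\le K\kappa^d.$$

If $Y$ misses a member of $\hh_2$, then there are $i\in[B]$ and $0\le s\le t-|Y_i|$ such that
\begin{itemize}
\item $Y_i$ is contained in a bad subset of $V_i$ of size $|Y_i|+s$, and
\item $Y\setminus V_i$ misses a member of $\kk_{i,j}$, where $j=t-|Y_i|-s$.
\end{itemize}
For fixed $i$ and $s$ these two events are independent. By \eqref{eqbad}, the first one has probability at most $n^{-4}$ when $s\le s_0$. The second one has probability at most
$$5n(1-\delta)^{-j}(1-\delta)^{t+d-|Y_i|}=5n(1-\delta)^{d+s},$$
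and $(1-\delta)^s\le n^{-4}$ when $s>s_0$. In either case, both events occur with probability at most $5n^{-3}(1-\delta)^d$. There are at most $n^2$ pairs $(i,s)$, so $Y$ misses a member of $\hh_2$ with probability at most $5n^{-1}(1-\delta)^d\le\kappa^d$.
\end{proof}

By Claim~\ref{clasound} and Markov's inequality, with probability at least $\frac12$ the proportion of $(k-1)$-sets that miss a member of $\hh$ is at most $2(K+1)\kappa^d$. Together with Claim~\ref{clacomplete}, this shows that some outcome satisfies both (b) and (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
(i) If $d\le r(\log r-\log\log r)$, then $\tau\ge\epsilon k>r$, and Corollary~\ref{corub} gives $M(n,k,\tau)=o\big(\binom{n-1}{k-1}\big)$. This proves the lower bound. For the upper bounds, apply Theorem~\ref{thmlb1} with $d=\lceil r(\log k+2\log\log k)\rceil$ and Theorem~\ref{thmlb2} with $d=\lfloor325\,r\log(r\log k)\rfloor$. Each gives $M(n,k,\tau)=(1-o(1))\binom{n-1}{k-1}$. If the value of $d$ exceeds $k-1$, the corresponding bound is trivial, because $D(n,k)\le k-1$.

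(ii) The same application of Theorem~\ref{thmlb2} works for bounded $r\ge2+\epsilon$.

(iii) For $c>1$ this follows from (i), since $r\log r\sim r\log k\sim k/c$. Let $c<1$ and $\tau=\lfloor k^{c'}\rfloor$ with a fixed $0<c'<1$. By \eqref{eqq}, both $q_1$ and $q_\tau$ equal $k^{-c+o(1)}$. If $c'<c$, then $q_\tau\log\binom n\tau\le q_\tau\tau\log n\to0$, and Theorem~\ref{thmlb1} gives $M(n,k,\tau)=(1-o(1))\binom{n-1}{k-1}$. If $c'>c$, then $(1-q_1)^{\tau-1}\to0$. Theorem~\ref{thmub} with $i=1$ then shows that every intersecting family with covering number at least $\tau$ has size $o\big(\binom{n-1}{k-1}\big)$.
\end{proof}

\end{document}
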